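\documentclass[10pt]{amsart}

\usepackage{amsmath,amsthm,amssymb,enumerate}

\newtheorem{thm}[subsection]{Theorem}
\newtheorem{defn}[subsection]{Definition}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}

\newcommand{\cat}{\mathcal}
\newcommand{\lra}{\longrightarrow}
\newcommand{\lla}{\longleftarrow}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\p}{\mathfrak p}
\DeclareMathOperator{\hocolim}{hocolim}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Kos}{Kos}
\DeclareMathOperator{\Sym}{Sym}

\begin{document}

\title[Homotopy decompositions: the optimal range]{The optimal range for homotopy decompositions of symplectomorphism groups of $S^2\times S^2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Anjos and Granja showed that the symplectomorphism group of $S^2\times S^2$ is, up to homotopy, an amalgam of two compact Lie groups when the ratio $\lambda$ of the areas of the factors lies in $(1,2]$. We determine how far such decompositions extend. For $2<\lambda\leq 3$ the classifying space is the homotopy colimit of an explicit triangle of compact Lie groups. For $\lambda>3$ it is not the homotopy colimit of any finite dimensional diagram of compact Lie groups. For every $\lambda$ we construct a decomposition into equivariant cells of the least possible dimension. The nontrivial sphere bundle over $S^2$ is treated at the same time.
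\end{abstract}

\maketitle

\section{Introduction}

Let $(M,\omega)$ be a symplectic $S^2$-bundle over $S^2$. By \cite{LM} we may assume that either $M=S^2\times S^2$, with base of area $\lambda\geq 1$ and fiber of area $1$, or $M$ is the nontrivial bundle, with exceptional sphere of area $\lambda>0$ and fiber of area $1$. Let $G_\lambda$ be the group of symplectomorphisms that act trivially on homology. This is the whole symplectomorphism group, except for the product with $\lambda=1$. Define the integer $\ell$ by $\ell<\lambda\leq\ell+1$ and put
\[ n=2\ell \ \text{ for } S^2\times S^2, \qquad n=2\ell+1 \ \text{ for the nontrivial bundle.} \]
The Hirzebruch surfaces with a K\"ahler form symplectomorphic to $\omega$ are the $\F_m$ with $0\leq m\leq n$ and $m\equiv n \pmod 2$. Their isometries give compact subgroups $K(m)\subset G_\lambda$. Here $K(0)=SO(3)\times SO(3)$, $K(m)\cong S^1\times SO(3)$ for even $m>0$, and $K(m)\cong U(2)$ for odd $m$.

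The study of $G_\lambda$ goes back to Gromov \cite{Gr}, Abreu \cite{Ab} and Abreu--McDuff \cite{AM}. For $n\leq1$ one has $G_\lambda\simeq K(n)$. For $n=2$, Anjos and Granja \cite[Theorem 1.1]{AG}, building on \cite{An}, proved three equivalent statements: $G_\lambda$ is weakly equivalent to the amalgam of $K(0)$ and $K(2)$ over $SO(3)$; $BG_\lambda$ is the corresponding homotopy pushout; and the space of compatible almost complex structures is weakly equivalent to a homotopy pushout of three orbits. They proposed extending the last two statements to $\lambda>2$, and observed that a topological indexing category might be needed.

The best result for general $\lambda$ is due to Abreu, Granja and Kitchloo \cite{AGK}. They build $BG_\lambda$ by successively attaching disc bundles over the spaces $BK(m)$, and they compute its cohomology. This is a decomposition into spaces. When $n\geq4$ it does not say whether $BG_\lambda$ can be assembled from compact groups and homomorphisms between them, as in \cite{AG}. We settle that question for all $\lambda$.

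The new positive case is described by a triangle of groups. Write $R_{v,\theta}\in SO(3)$ for the rotation by $\theta$ about the unit vector $v$, and set $\tau=R_{e_3,\pi}$. The vertex groups are
\[ K_0=SO(3)\times SO(3),\qquad K_1=K_2=S^1\times SO(3). \]
The edge groups and the face group are the following subgroups of $SO(3)$:
\begin{gather*}
K_{01}=SO(3),\qquad K_{02}=\{R: Re_1=\pm e_1\}\cong O(2),\\
K_{12}=\{R_{e_3,\theta}\}\cong S^1,\qquad K_{012}=\{1,\tau\}.
\end{gather*}
For $R\in K_{02}$ define the sign $\epsilon(R)$ by $Re_1=\epsilon(R)e_1$. Let $\psi$ be the endomorphism of $K_{02}$ with $\psi(R_{e_1,\theta})=R_{e_1,2\theta}$ and $\psi(\tau)=\tau$. The face group maps to the edge groups by inclusion, and the remaining maps are
\begin{equation}\label{triangle}
\begin{array}{llll}
K_{01}\to K_0, & R\mapsto (R,R), & K_{01}\to K_1, & R\mapsto(1,R),\\[2pt]
K_{02}\to K_0, & R\mapsto (R,\psi(R)), & K_{02}\to K_2, & R\mapsto(\epsilon(R),R),\\[2pt]
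K_{12}\to K_1, & R_{e_3,\theta}\mapsto (e^{2i\theta},R_{e_3,\theta}),\quad & K_{12}\to K_2, & R_{e_3,\theta}\mapsto(e^{i\theta},R_{e_3,\theta}).
\end{array}
\end{equation}
This is a commutative diagram of monomorphisms, indexed by the nonempty subsets $\sigma\subset\{0,1,2\}$.

Indexing categories will always be small and carry no topology. We call two topological groups weakly equivalent if their classifying spaces are.

\begin{thm}\label{main}
\begin{enumerate}[(i)]
\item If $M=S^2\times S^2$ and $2<\lambda\leq3$, there is a weak equivalence
\[ \hocolim_\sigma BK_\sigma\lra BG_\lambda \]
for the triangle \eqref{triangle}. On the vertices it is induced, up to homotopy, by isomorphisms of $K_0,K_1,K_2$ onto $K(0),K(2),K(4)$.
\item $BG_\lambda$ is weakly equivalent to the homotopy colimit of the classifying spaces of a diagram of compact Lie groups, indexed by a category with finite dimensional nerve, if and only if $n\leq4$. The group $G_\lambda$ is weakly equivalent to an amalgam of two compact Lie groups if and only if $n\leq3$.
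\item If $n\geq5$, no diagram of orbits $G_\lambda/K$, with $K$ compact, and equivariant maps has a weakly contractible homotopy colimit, whatever the indexing category.
\item The least dimension of a weakly contractible $G_\lambda$-CW complex with compact isotropy groups is
\[ 0\ \text{ if } n\leq1,\qquad 1\ \text{ if } n=2,3,\qquad 2n-6\ \text{ if } n\geq4. \]
It is attained by a complex with finitely many equivariant cells in which every compact subgroup has weakly contractible fixed point set.
\end{enumerate}
\end{thm}

For $S^2\times S^2$, then, the amalgam theorem of \cite{AG} holds exactly for $\lambda\leq2$, and its classifying space version extends exactly to $\lambda\leq3$. Beyond that point a discrete indexing category is impossible, and (iv) gives the optimal replacement. The groups in (ii) are arbitrary and need not be subgroups of $G_\lambda$.

The negative results use the cohomology ring computed in \cite{AGK}. Chern--Weil theory puts a second grading on the cohomology of a homotopy colimit of classifying spaces, and this bounds the degrees of its generators as a module over a polynomial ring. The argument was suggested by Symonds' regularity theorem for group cohomology \cite{Sy} and by Kov\'acs' splitting criterion for Du Bois singularities \cite{Ko}, although it uses neither. The positive results require an equivariant form of the description of the strata in \cite{Ab,AM}. For circles and certain finite cyclic groups this is due to Chakravarthy and Pinsonnault \cite{CP1,CP2}; see also \cite{CK}. We give an independent proof of the form we need. For $n=2,3$ the homotopy pushouts in (ii) are those of \cite{AG,AGK}.

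Two questions are not decided here. We do not know whether the equivalence in (i) can be induced by a strictly commuting diagram of subgroups of $G_\lambda$. We also make no claim about strict colimits of groups over shapes other than a pushout, which need not be homotopy colimits.

\subsection{Organization of the paper}
Section 2 contains two general facts about diagrams of compact Lie groups. In section 3 we derive the cohomological obstruction. In section 4 we construct the equivariant cell decomposition. In section 5 we identify the triangle and prove Theorem \ref{main}. Cohomology has complex coefficients throughout, and $X_{hG}$ denotes the Borel construction.

\section{Diagrams and amalgams of compact Lie groups.}

\subsection{Diagrams}
In order to allow conjugations among the maps of a diagram, we work with groupoids. A \emph{compact groupoid} is a nonempty groupoid with a discrete set of objects, all isomorphic, whose morphism sets are compact manifolds with smooth structure maps. Its classifying space is equivalent to that of the automorphism group of any object.

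\begin{defn}
A \emph{diagram of compact Lie groups} is a functor $c\mapsto\cat K_c$ from a small category $\cat C$ to compact groupoids and smooth functors.
\end{defn}

This includes all diagrams of compact Lie groups and continuous homomorphisms. It also includes diagrams of orbits $c\mapsto G_\lambda/K_c$ with $K_c$ compact. In that case the objects of $\cat K_c$ are the points of the orbit, and the morphisms $a\to b$ are the elements $g$ with $ga=b$. The natural map
\begin{equation}\label{orbits}
\hocolim_c B\cat K_c\lra(\hocolim_c G_\lambda/K_c)_{hG_\lambda}
\end{equation}
is a weak equivalence, since for each $c$ both $B\cat K_c$ and $(G_\lambda/K_c)_{hG_\lambda}$ are models for $BK_c$.

\begin{lemma}\label{weights}
Let $X=\hocolim_c B\cat K_c$ for a diagram of compact Lie groups. There is an isomorphism of graded algebras
\[ H^*(X)\cong\bigoplus_{p,q}{\lim}^p\, H^q(B\cat K_c), \]
where the right side is a bigraded algebra with $q$ even. The part with $q=0$ is $H^*(|\cat C|)$, pulled back from the nerve. The projection to $p=0$ is given by restriction to the spaces $B\cat K_c$.
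\end{lemma}
\begin{proof}
For a compact groupoid $\cat K$, let $I(\cat K)$ be the algebra of families of polynomials on the Lie algebras of the automorphism groups that are invariant under all morphisms. Linear functions have degree $2$. Let $\Omega(\cat K)$ be the simplicial de Rham algebra of the nerve of $\cat K$. The universal bundle has a canonical connection $\sum t_i\theta_i$, where the $t_i$ are barycentric coordinates and the $\theta_i$ are Maurer--Cartan forms. Its Chern--Weil map $I(\cat K)\to\Omega(\cat K)$ is a quasi-isomorphism of commutative differential graded algebras \cite[Chapters 6 and 8]{Du}. The construction involves no choices, so it is natural for smooth functors.

The algebra $H^*(X)$ is the cohomology of the Thom--Whitney totalization \cite{Na} of the cosimplicial algebra $[p]\mapsto\prod_{c_0\to\cdots\to c_p}\Omega(\cat K_{c_0})$. Totalization preserves quasi-isomorphisms, so we may replace $\Omega$ by $I$. Since $I$ has zero differential, the resulting algebra is bigraded, with cohomology $\lim^pI^q(\cat K_c)$. The last two assertions follow by naturality.
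\end{proof}

\subsection{Amalgams}
Let $B$ be a closed subgroup of two compact Lie groups $B_1$ and $B_2$. Their amalgam $P$ is topologized as the union of the compact Hausdorff spaces of words of bounded length \cite[Sections 2 and 3]{AG}. The next result is proved in \cite{AG} when the inclusions are injective on homology with all field coefficients. We remove this hypothesis by the method used for topological buildings in \cite{Mi,Ki}.

\begin{prop}\label{amalgam}
The map $\hocolim(BB_1\leftarrow BB\to BB_2)\to BP$ is a weak equivalence.
\end{prop}
\begin{proof}
The space $P$ is normal, so its quotient maps by compact Lie subgroups are principal bundles by Gleason's theorem. It therefore suffices to show that
\[ T=\hocolim(P/B_1\lla P/B\lra P/B_2) \]
is weakly contractible. As a set, $T$ is the Bass--Serre tree. Let $T_r$ be the ball of radius $r$ about the vertex $B_1$, and let $E_r\subset P/B$ be its set of edges. These spaces are compact, and each compact subset of $T$ lies in some $T_r$.

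Multiplication maps the closed manifold
\[ Q_r=(B_1\times_BB_2\times_BB_1\times_B\cdots)/B\qquad(r\text{ factors}) \]
onto $E_r$. For $r\geq2$ let $\Sigma_r\subset Q_r$ be the set where some factor other than the first lies in $B$. By the normal form theorem, $(Q_r,\Sigma_r)\to(E_r,E_{r-1})$ is a relative homeomorphism. As $\Sigma_r$ is a finite union of transverse closed submanifolds, $E_{r-1}\subset E_r$ is a cofibration.

Now $T_r$ is obtained from $T_{r-1}$ by attaching $E_r\times[0,1]$ along the subspace $E_r\times\{0\}\cup E_{r-1}\times[0,1]$. Here $0$ is the end that has the type of the vertices at distance $r-1$. Hence $T_{r-1}$ is a deformation retract of $T_r$. Finally, $T_1$ is a cone.
\end{proof}

\section{Cohomology rings of homotopy colimits.}

Let $x,y$ have degree $4$ and $z$ degree $2$. Put $q_0=z$ and $q_m=z^2+m^4x-m^2y$ for $m>0$, and define
\[ A_n=\C[x,y,z]\Big/\Big(\prod_{0\leq m\leq n,\ m\equiv n\ (2)}q_m\Big). \]
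After rescaling $x$ and $y$ by rational numbers, \cite[Theorems 1.3 and 1.5]{AGK} take the following form.

\begin{thm}[Abreu--Granja--Kitchloo]\label{ring}
For $n\geq2$ we have $H^*(BG_\lambda)\cong A_n$, with $x,y,z$ rational classes.
\end{thm}

The $q_m$ are irreducible and pairwise non-proportional. So $A_n$ is reduced and its minimal primes are the ideals $(q_m)$. The relation is monic of degree $n+1$ in $z$, so $A_n$ is free over $S=\C[x,y]$ with basis $1,z,\dots,z^n$.

For a graded $S$-module $N$, let $\Kos(N)$ be the Koszul complex of $x,y$, placed in cohomological degrees $-2,-1,0$. Its cohomology in degree $-i$ is the graded vector space $\Tor_i^S(N,\C)$.

\begin{lemma}\label{tor}
Let $\p\subset A_n$ be a homogeneous prime. Then $\Tor_i^S(A_n/\p,\C)$ vanishes in degrees greater than $8$. It also vanishes in degree $8$ unless $i=2$.
\end{lemma}
\begin{proof}
If $A_n/\p$ has dimension $2$, then $\p=(q_m)$, and $A_n/\p$ is free over $S$ on generators of degree at most $2$.

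If it has dimension $1$, then $\p$ is the ideal of a curve $(t^2x_0,t^2y_0,tz_0)$, with $(x_0,y_0)\neq0$. So $A_n/\p$ is $\C[t]$ or $\C[t^2]$, where $|t|=2$. It is free over $S/(y_0x-x_0y)$ on generators of degree at most $2$, and all the Tor groups lie in degrees at most $6$.

If it has dimension $0$, then $A_n/\p=\C$ and $\Tor_i$ lies in degree $4i$.
\end{proof}

\begin{thm}\label{obstruction}
Let $X=\hocolim_cB\cat K_c$ for a diagram of compact Lie groups indexed by $\cat C$, and suppose that $H^*(X)\cong A_n$ as graded algebras.
\begin{enumerate}[(a)]
\item If $n\geq5$, then $H^*(|\cat C|)\to H^*(X)$ is an isomorphism, and every class of positive degree restricts to zero on every $B\cat K_c$. In particular $|\cat C|$ is infinite dimensional.
\item If $n=4$, then $|\cat C|$ has dimension at least $2$.
\end{enumerate}
\end{thm}
\begin{proof}
Give $A=A_n$ the bigrading of Lemma \ref{weights}, and write $I_c=H^*(B\cat K_c)$.

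Suppose first that $n\geq4$ and that $A$ is concentrated in $p=0$. Thus $\lim^0I_c=A$ and the higher limits vanish. Each $I_c$ is a domain, being a ring of invariant polynomials. So the kernel $\p_c$ of $A\to I_c$ is a homogeneous prime, and the rings $A/\p_c$ form a subdiagram of $I$. Write $C^\bullet$ for the standard cochain complex that computes higher limits. We have maps of complexes of graded $S$-modules
\[ A\lra C^\bullet(\cat C;A/\p_c)\lra C^\bullet(\cat C;I_c) \]
whose composite is a quasi-isomorphism. Apply $\Kos$. It follows that the nonzero class $z^n\in H^0\Kos(A)$, of internal degree $2n$, has nonzero image in the group $H^0$ of the total complex of $\Kos C^\bullet(\cat C;A/\p_c)$. This double complex has three rows, and its spectral sequence has
\[ E_2^{p,-i}={\lim}^p\,\Tor_i^S(A/\p_c,\C). \]
By Lemma \ref{tor}, $E_2$ vanishes in internal degree $2n$ if $n\geq5$, which is a contradiction. If $n=4$, the only possible contribution to $H^0$ in that degree is $E_2^{2,-2}$. So $\lim^2$ does not vanish identically, and $\dim|\cat C|\geq2$.

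Now we prove (b). If $|\cat C|$ is finite dimensional, the ideal of $A$ where $p>0$ is nilpotent. Since $A$ is reduced this ideal is zero, and the previous paragraph applies.

To prove (a), note that $z$ spans $A^2$ and is therefore bihomogeneous. Minimal primes of a bigraded ring are bihomogeneous ideals. For $m>0$ the degree $4$ part of $(q_m)$ is spanned by $q_m$, so $q_m$ is bihomogeneous. Since $n\geq5$, there are at least three such $m$.

We thus have four bihomogeneous vectors $z^2+s^2x-sy$ in the three dimensional space $A^4$, with $s=0$ and $s=m^2$. Any three of them are independent, by Vandermonde's determinant. So their unique linear relation involves all four, and they have the same bidegree. Hence all of $A^4$ has the bidegree of $z^2$.

As $q$ is even, $z$ has bidegree $(p,q)=(0,2)$ or $(2,0)$. In the first case $A$ is concentrated in $p=0$, which we have excluded. In the second it is concentrated in $q=0$, which is the assertion.
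\end{proof}

\section{Equivariant cells in the space of almost complex structures.}

Write $G=G_\lambda$, and let $\cat J$ be the space of almost complex structures tamed by $\omega$. A $G$-map will be called a \emph{fixed point equivalence} if it is a weak equivalence on $H$-fixed points for every compact subgroup $H\subset G$.

Such an $H$ preserves a compatible structure $J_H$, by averaging a metric, and so it is a Lie group. The Cayley chart $\mu\mapsto(1+\mu)J_H(1+\mu)^{-1}$ identifies $\cat J$ with the convex open set $\|\mu\|_{C^0}<1$ in the Fr\'echet space of $J_H$-antilinear endomorphisms of $TM$. The action of $H$ in this chart is linear. In particular $\cat J^H$ is contractible.

\subsection{The strata}
For $m\geq1$ we view $\F_m$ as the fiberwise one point compactification of the Hermitian line bundle $L=\cat O(-m)$, with zero section $C$. The group $K(m)$ is the quotient of $U(2)$ by the scalar $m$-th roots of unity. It consists of the unitary automorphisms of $L$ that cover a rotation of $C$ and preserve the standard connection $\nabla^0$. For $m=2k$ we write $L=(T^*C)^{\otimes k}$, and then $K(m)=S^1\times SO(3)$ with $S^1$ acting by scalars. Identifying $M$ with $\F_m$, equipped with an invariant K\"ahler form, gives $J_m\in\cat J$ and $K(m)\subset G$.

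We use the following standard facts \cite{Gr,AM,McD1,McD2}; see also \cite[Sections 3 and 4]{AGK}.
\begin{enumerate}[(F1)]
\item For every $J\in\cat J$, the $J$-spheres in the fiber class are the fibers of a smooth fibration. This has a $J$-holomorphic section of self-intersection $-m$ for exactly one $m\geq0$, and $m\leq n$, $m\equiv n\pmod 2$. We write $J\in U_m$. For $m>0$ the section is unique. For $m=0$ the sections are the fibers of a second fibration, transverse to the first. These objects depend continuously on $J\in U_m$.
\item The set $W_m=\bigcup_{j\leq m}U_j$ is open. For $m\geq2$, $U_m$ is a closed submanifold of $W_m$ of codimension $2m-2$. Its normal space at $J_m$ is the complex $K(m)$-representation
\[ V_m=H^1(C;L)=\Sym^{m-2}(\C^2)\otimes\det. \]
\end{enumerate}
We need two further results.
\begin{enumerate}[(F1)]
\setcounter{enumi}{2}
\item (Negative inflation, \cite{Bu} and \cite[Lemma 1.1]{CPP}.) Suppose a symplectic form $\eta$ on a closed $4$-manifold tames $J$, and $C$ is an embedded $J$-curve with $C^2=-m<0$. Then $J$ is tamed by a symplectic form in the class $[\eta]+t\,PD[C]$ whenever $0\leq t<\eta(C)/m$.
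\item (Conformal barycenter, \cite{DE}.) Given an area form on a Riemann sphere, there is a unique conformal metric of curvature $1$ for which the form is \emph{centered}, that is, has center of mass $0\in\R^3$. This metric depends smoothly on the data.
\end{enumerate}

\begin{prop}\label{strata}
The orbit map $G/K(m)\to U_m$ is a fixed point equivalence.
\end{prop}
\begin{proof}
Put $K=K(m)$ and identify $M$ with $\F_m$. We treat $m\geq1$ in three steps, and then indicate the changes for $m=0$.

\smallskip
\emph{Step 1: adapted pairs.} Call an almost complex structure \emph{adapted} if it agrees with $J_m$ on the vertical tangent bundle and on $TC$. Let $Y$ be the space of pairs $(\eta,J)$, where $J$ is adapted and $\eta$ is a symplectic form in the class $[\omega]$ that tames $J$. We claim that $Y^\Gamma$ is contractible for every closed subgroup $\Gamma\subset K$.

The adapted structures are the $(1+\mu)J_m(1+\mu)^{-1}$, where $\mu$ is antilinear, vanishes on vertical vectors and along $C$, and induces an endomorphism of norm less than $1$ on the quotient by the vertical bundle. These conditions are convex, so the $\Gamma$-invariant adapted structures form a contractible space.

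Let $\beta$ be the pullback of an area form on the base. For adapted $J$ we have $\beta(v,Jv)\geq0$, with equality only for vertical $v$, while $\omega(v,Jv)>0$ for vertical $v\neq0$. So $\omega+N\beta$ tames $J$ for all large $N$. By (F3) we can then lower the ratio of the area of $C$ to the area of the fiber to any positive value. After rescaling, $J$ is tamed by a form in the class $[\omega]$. If $J$ is $\Gamma$-invariant, we can average this form over $\Gamma$.

Thus the projection of $Y^\Gamma$ to the invariant adapted structures has nonempty convex fibers. Since taming is an open condition, a partition of unity gives a section. This proves the claim.

\smallskip
\emph{Step 2: framings.} A pair $(\eta,J)\in Y$ defines a $J$-invariant metric, by symmetrizing $\eta(\cdot,J\cdot)$. The Levi-Civita connection induces a complex linear connection $\nabla$ on the normal bundle $L$ of $C$. Call the pair \emph{balanced} if
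\begin{enumerate}[(B1)]
\item $\eta|_C$ is centered for the standard round metric;
\item the restriction of $\eta$ to each fiber is centered for the standard round metric;
\item the $1$-form $\alpha=\operatorname{Im}(\nabla-\nabla^0)$ on $C$ is coclosed.
\end{enumerate}
Let $Y_b\subset Y$ be the space of balanced pairs. By $K$-invariance, $(\omega,J_m)$ is balanced once the metric on $L$ is multiplied by a suitable constant.

Every pair in $Y$ becomes balanced after pulling back by three successive diffeomorphisms. By (F4), a unique positive Hermitian matrix in $SL_2(\C)$ achieves (B1). Next, a unique fiberwise M\"obius transformation that fixes $C$, with positive real derivative along $C$, achieves (B2). Finally, the fiberwise rotation $e^{if}$ adds $df$ to $\alpha$, so a unique $f$ of mean zero achieves (B3). Each step preserves the earlier conditions. By uniqueness we obtain a $K$-equivariant retraction $Y\to Y_b$. Hence $Y_b^\Gamma$ is contractible for every closed $\Gamma\subset K$.

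A \emph{framing} of $J\in U_m$ is a homologically trivial diffeomorphism $\phi$ with $(\phi^*\omega,\phi^*J)\in Y_b$. By (F4), the negative section $C_J$ and the $J$-fibers have preferred round metrics. Stereographic projection then identifies $M$ with the compactification of the Hermitian line bundle $L_J$ of vertical vectors along $C_J$.

A diffeomorphism for which the pulled back pair lies in $Y$ and satisfies (B1) and (B2) is therefore the same as a unitary isomorphism $L\to L_J$ covering an oriented isometry $C\to C_J$. For a given isometry, (B3) determines this isomorphism up to a constant in $S^1$. So $K$ acts simply transitively on the framings of $J$. The construction is continuous in $J$, and the framings form a principal $K$-bundle $T\to U_m$. The map $g\mapsto(gJ_m,g)$ is a bundle map $G\to T$ over the orbit map.

\smallskip
\emph{Step 3: fixed points.} Let $H\subset G$ be compact. If $J\in U_m^H$ and $\phi$ is a framing of $J$, then $h\phi=\phi\rho(h)$ for a unique continuous homomorphism $\rho:H\to K$. Let $T^\rho$ be the space of such pairs $(J,\phi)$ with a given $\rho$, and let
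\[ G^\rho=\{g\in G: hg=g\rho(h)\text{ for all }h\in H\}. \]
Nearby homomorphisms between compact Lie groups are conjugate \cite[Lemma 38.1]{CF}. So we have topological sums over conjugacy classes
\begin{equation}\label{sum}
U_m^H=\coprod_{[\rho]}T^\rho/Z_K(\rho),\qquad (G/K)^H=\coprod_{[\rho]}G^\rho/Z_K(\rho),
\end{equation}
where the centralizer $Z_K(\rho)$ is a compact Lie group acting freely.

Consider the map
\[ T^\rho\lra Y_b^{\rho(H)},\qquad (J,\phi)\mapsto(\phi^*\omega,\phi^*J). \]
Its fiber over $(\eta,J')$ is the space of homologically trivial, $\rho$-equivariant symplectomorphisms $(M,\eta)\to(M,\omega)$. By the equivariant Moser argument the map is locally trivial, possibly with empty fiber. The base is contractible, and the fiber over $(\omega,J_m)$ is $G^\rho$. So $G^\rho\to T^\rho$ is a weak equivalence, and \eqref{sum} gives the result.

\smallskip
\emph{The case $m=0$.} Call $J$ adapted if it preserves the two factor distributions of $S^2\times S^2$ and their orientations. These structures are again given by convex conditions, and $\omega$ tames all of them. So Step 1 holds.

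Given $(\eta,J)\in Y$, restrict the associated metric to one factor distribution and integrate it, against $\eta$, over the other factor. This defines a metric on each of the two spheres, naturally with respect to products of diffeomorphisms. Call the pair balanced if both metrics are conformal to the round metric $\gamma_0$ and have centered area form. By (F1), uniformization and (F4), the framings form a principal $SO(3)\times SO(3)$-bundle over $U_0$.

It remains to define the retraction. For a metric $\gamma$ on $S^2$, put $\gamma_t=(1-t)\gamma_0+t\gamma$. The oriented diffeomorphisms $\phi_t$ that make $\phi_t^*\gamma_t$ conformal to $\gamma_0$ and centered are unique up to $SO(3)$. There is a unique smooth path of them with $\phi_0=1$ and with $\phi_t^{-1}\dot\phi_t$ orthogonal in $L^2$ to the Killing fields. If $\gamma$ is already conformal and centered, then so is $\gamma_t$, and $\phi_t=1$. Pulling back by $\phi_1$ on each factor is a $K$-equivariant retraction $Y\to Y_b$. Step 3 is unchanged.
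\end{proof}

\subsection{Attaching the strata}
For $m\geq2$ let $D_m=G\times_{K(m)}D(V_m)$, and let $S_m\subset D_m$ be the sphere bundle. In the Cayley chart at $J_m$, choose a $K(m)$-invariant complement to the tangent space of $U_m$. A small disc in this complement meets $U_m$ only at its center. It defines a $G$-map $e:D_m\to W_m$ that sends the complement of the zero section into $W_{m-2}$. We will not need a $G$-invariant tubular neighborhood of $U_m$, whose existence was left open in \cite{AG}.

\begin{lemma}\label{glue}
The map $W_{m-2}\cup_{S_m}D_m\to W_m$ is a fixed point equivalence.
\end{lemma}
\begin{proof}
Fix a compact subgroup $H$ and work in a Cayley chart in which it acts linearly. At $J\in U_m^H$, choose an $H$-invariant complement $N$ to $T_JU_m$. Near $J$, the stratum is the graph of a function $T_JU_m\to N$, which is equivariant by uniqueness. So $U_m^H$ is a closed submanifold of $W_m^H$, with normal space $N^H$ at $J$. Let $\nu$ be its normal bundle.

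This submanifold has a tubular neighborhood $\cat N$. Indeed, the ambient Fr\'echet space is nuclear and separable, so it has smooth partitions of unity. These give a splitting of $\nu$ that locally takes values in a fixed finite dimensional subspace. The usual construction then needs the implicit function theorem only in finitely many variables, with parameters. Thus $W_m^H$ is the homotopy pushout of
\[ W_{m-2}^H\lla\cat N\setminus U_m^H\lra\cat N. \]

The space $D_m^H$ is a disc bundle over $(G/K(m))^H$. The fiberwise derivative of $e$ identifies the underlying vector bundle with the pullback of $\nu$ under $(G/K(m))^H\to U_m^H$. The latter map is a weak equivalence by Proposition \ref{strata}. After shrinking the discs by a continuous radius function, we may assume that $e(D_m^H)\subset\cat N\subset\nu$. The homotopy $t^{-1}e(tv)$ deforms $e$ to its fiberwise derivative and keeps nonzero vectors off the zero section. So $D_m^H\to\cat N$ and $S_m^H\to\cat N\setminus U_m^H$ are weak equivalences. The lemma follows by comparing homotopy pushouts.
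\end{proof}

\begin{prop}\label{cells}
There are $G$-CW complexes $X_m$ with finitely many equivariant cells, and fixed point equivalences $X_m\to W_m$, such that
\[ X_m=G/K(m)\quad(m\leq1),\qquad X_m=X_{m-2}\cup_{S_m}D_m\quad(m\geq2). \]
In particular $X_n^H$ is weakly contractible for every compact $H$. The dimension of $X_n$ is the number given in Theorem \ref{main}(iv).
\end{prop}
\begin{proof}
Proposition \ref{strata} starts the induction. By \cite{Il}, $(D(V_m),S(V_m))$ is a finite $K(m)$-CW pair, whose dimension is that of the orbit space. By the equivariant Whitehead theorem, $S(V_m)\to W_{m-2}$ lifts to $X_{m-2}$ up to $K(m)$-homotopy. We can take the induced $G$-map $S_m\to X_{m-2}$ to be cellular. Attach $D_m$ along it and apply Lemma \ref{glue}.

For $m=2,3$ the sphere $S(V_m)$ is a single orbit, so we attach cells of dimension at most $1$. For $m\geq4$, a generic binary form of degree $m-2$ has a set of roots that is preserved by only finitely many rotations. Its stabilizer in $K(m)$ is therefore finite, and $D(V_m)/K(m)$ has dimension $(2m-2)-4=2m-6$.
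\end{proof}

\section{The homotopy decomposition of $G_\lambda$.}

\subsection{The amalgams}\label{low}
Let $m=2$ or $3$, with $m\leq n$. Then $S(V_m)=K(m)/B$, where $B=SO(3)$ for $m=2$ and $B=U(1)$ for $m=3$. The attaching map of $D_m$ is given by a $B$-fixed point of $G/K(m-2)$. After conjugating $K(m-2)$, we have $B\subset K(m-2)$ and
\begin{equation}\label{cylinder}
X_m=\hocolim\big(G/K(m-2)\lla G/B\lra G/K(m)\big).
\end{equation}
For $m=2$, a circle in $B$ acts with isolated fixed points. So $B$ is not a factor of $K(0)$, and up to conjugation it is the diagonal.

If $m=n$, then \eqref{cylinder} is weakly contractible. Taking Borel constructions and using Proposition \ref{amalgam}, we find that the homomorphism
\[ K(n-2)\amalg_BK(n)\lra G \]
is a weak equivalence. For $n=2$ this recovers the theorem of \cite{AG}.

\subsection{The triangle}
Let $n=4$, and put $K_i=K(2i)$. By \eqref{cylinder}, $X_2$ is the double mapping cylinder of $G/K_0\leftarrow G/K_{01}\to G/K_1$, with $K_{01}$ embedded as in \eqref{triangle}.

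The representation $V_4$ is $\C^3$, with $(u,R)\in S^1\times SO(3)$ acting as $uR$. Each orbit in the unit sphere contains exactly one of the vectors
\[ v_t=\cos t\,e_1+i\sin t\,e_2,\qquad 0\leq t\leq\pi/4. \]
The stabilizer of $v_t$ is $K_{02}$ for $t=0$, $K_{12}$ for $t=\pi/4$, and $K_{012}$ otherwise, all embedded in $K_2$ as in \eqref{triangle}. Let $\hat\tau=(-1,\tau)$ be the generator of $K_{012}\subset K_2$. The attaching map $S(V_4)\to X_2$ amounts to a path $\gamma$ in $X_2^{\hat\tau}$, from a point $p$ fixed by $K_{02}$ to a point $q$ fixed by $K_{12}$.

\begin{lemma}\label{endpoints}
We have $p\in G/K_0$ and $q\in G/K_1$. The resulting embedding of the identity component of $K_{02}$ in $K_0$ has rotation speeds $1$ and $2$ in the two factors, in some order. The resulting embedding of $K_{12}$ in $K_1$ has the form $\theta\mapsto(e^{\pm2i\theta},R_{v,\theta})$.
\end{lemma}
\begin{proof}
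We compare the absolute values of the isotropy weights at the fixed points in $M$. Consider a circle $\theta\mapsto(e^{ia\theta},R_{v,b\theta})$ in $K(2k)$, with $k\geq1$ and $b\geq0$, whose fixed points are isolated. It has two fixed points with weights $\{b,|a-kb|\}$ and two with weights $\{b,|a+kb|\}$. A circle in $K_0$ has the same weights at all its fixed points, namely its two rotation speeds.

The identity component of $K_{02}$ has $(k,a,b)=(2,0,1)$, so its weights are $\{1,2\}$ at all four points. For $k=1$ this would require $ab=0$, and then the two weights would be equal or one would vanish. So this circle is not conjugate into $K_1$. Hence $p\in G/K_0$, and the speeds are $1$ and $2$.

The circle $K_{12}$ has $(k,a,b)=(2,1,1)$, with weights $\{1,1\}$ and $\{1,3\}$. It is therefore not conjugate into $K_0$, and $q\in G/K_1$. For $k=1$ these weights force $b=1$ and $a=\pm2$.
\end{proof}

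\begin{proof}[Proof of Theorem \ref{main}(i)]
We first simplify the path $\gamma$. The space $X_2^{\hat\tau}$ is obtained from $(G/K_0)^{\hat\tau}$ by attaching bundles of discs of dimension $2$ or $0$. Those of dimension $0$ are separate components, and do not meet $\gamma$. So $q$ is the endpoint of an edge $\varepsilon=\{gK_{01}\}\times[0,1]$ fixed by $\hat\tau$.

A bundle of $2$-discs is $1$-connected relative to its boundary. Hence $\gamma$ is homotopic in $X_2^{\hat\tau}$, relative to its endpoints, to a path $\delta$ in $(G/K_0)^{\hat\tau}$ followed by $\varepsilon$. Replacing $K_2$ by a conjugate, we may assume $g=1$. Then $\hat\tau\in K_{01}$, and we have an inclusion $b:K_{12}\to K_1$.

By \eqref{sum} we can write $\delta(s)=g_sK_0$, where $g_s$ is a path in the centralizer of $\hat\tau$ and $g_1=1$. Define
\[ a:K_{02}\to K_0,\qquad a(h)=g_0^{-1}hg_0. \]
Both $a$ and $b$ send $\hat\tau$ to $\hat\tau\in K_{01}$. Together they induce a map
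\[ (a,b):B'=\hocolim(BK_{02}\leftarrow BK_{012}\to BK_{12})\lra B''=\hocolim(BK_0\leftarrow BK_{01}\to BK_1). \]

Consider data consisting of homomorphisms $K_{02}\to G$ and $K_{12}\to G$ that are the inclusion on $K_{012}$, and a path in $X_2^{\hat\tau}$ whose endpoints are fixed by their respective images. In the bar model for the Borel construction, such data define a map $B'\to(X_2)_{hG}$, continuously in the data. For $s\in[0,1]$ take the homomorphisms $g_s\,a\,g_s^{-1}$ and $b$, and the path $\delta|_{[s,1]}$ followed by $\varepsilon$.

For $s=0$ we get the attaching map, under the weak equivalence $B'\simeq S(V_4)_{hK_2}$ given by the path $v_t$. For $s=1$ we get $(a,b)$ followed by the weak equivalence $B''\to(X_2)_{hG}$. Since $X_4$ is weakly contractible, it follows that
\[ BG\simeq(X_4)_{hG}\simeq\hocolim\big(BK_2\lla B'\stackrel{(a,b)}{\lra}B''\big). \]
The right side is the homotopy colimit of a triangle of groups. It remains to bring $a$ and $b$ to the form \eqref{triangle}.

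Conjugating by an element of $K_{01}$, we may assume that $\hat\tau$ is the element $\tau$ of $K_{01}=SO(3)$. By Lemma \ref{endpoints} and the equation $b(\tau)=(1,\tau)$,
\[ b(R_{e_3,\theta})=(e^{\pm2i\theta},R_{e_3,\pm\theta}). \]
The diagram $K_0\leftarrow K_{01}\to K_1$ has three automorphisms that fix $\tau$: inversion of the factor $S^1$, conjugation by $R_{e_1,\pi}$, and exchange of the factors of $K_0$. The first two make both signs positive. Using the third, we arrange that
\[ a(R_{e_1,\theta})=(R_{u,\theta},R_{v,2\theta}) \]
for some unit vectors $u,v$. Since $a(\tau)=(\tau,\tau)$ inverts this circle, $u$ and $v$ are orthogonal to $e_3$. Pairs of rotations about $e_3$ form a connected group that centralizes $(\tau,\tau)$. Conjugating $a$ along a path in this group changes $(a,b)$ by a homotopy and moves $u$ and $v$ to $e_1$. This gives \eqref{triangle}.
\end{proof}

\subsection{The lower bounds}
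Let $n\geq2$, and identify $H^*(BG)$ with $A_n$ by Theorem \ref{ring}.

\begin{lemma}\label{finite}
Every torus $T\subset G$ has rank at most $2$, and $H^*(BT)$ is a finite module over $S=\C[x,y]$.
\end{lemma}
\begin{proof}
As $T$ has a fixed point in $X_n$, it is conjugate into some $K(m)$. So it suffices to show that $H^*(BK(m))$ is finite over $S$.

The rings $H^*(BK(m))$ are domains concentrated in even degrees. The Euler class of $V_m$ is nonzero, because the central circle acts by nontrivial scalars. Induction with the Thom sequences of the pairs $(X_m,X_{m-2})$ shows that $A_n\to\prod_mH^*(BK(m))$ is injective.

The kernels of the components of this map are primes with zero intersection, so every minimal prime is among them. There are as many groups $K(m)$ as minimal primes $(q_m)$, so each kernel is minimal. In particular $x$ and $y$ have linearly independent restrictions to $H^4(BK(m))$. This space has dimension $2$, and $H^*(BK(m))$ is finite over the subring that it generates.
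\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(ii)--(iv)]
(ii) For $n\leq1$, Proposition \ref{cells} gives $G\simeq K(n)$. The cases $n=2,3$ were treated in \ref{low}, and the case $n=4$ is (i). For $n\geq5$, Theorems \ref{ring} and \ref{obstruction}(a) exclude all finite dimensional diagrams. By Proposition \ref{amalgam}, the classifying space of an amalgam is the homotopy colimit of a diagram with one dimensional nerve. For $n\geq4$ this is excluded by Theorem \ref{obstruction}.

\smallskip
(iii) Suppose that $\hocolim_cG/K_c$ is weakly contractible. By \eqref{orbits}, the map $\hocolim_cB\cat K_c\to BG$ is a weak equivalence. By Theorem \ref{obstruction}(a), $x$ and $y$ restrict to zero on each $BK_c$. Lemma \ref{finite} then shows that each $K_c$ is finite. So the groupoids $\cat K_c$ are discrete, and the equivalence factors through $BG^\delta$, where $G^\delta$ is $G$ with the discrete topology. Thus $H^*(BG)\to H^*(BG^\delta)$ is injective.

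This contradicts the following observation about Reznikov's classes \cite{Re}. Let $\pi$ be the universal $M$-bundle over $BG$, and let $w$ be its coupling class, the unique extension of $[\omega]$ with $\pi_*(w^3)=0$. On a circle subgroup with Hamiltonian $f$ of mean zero, $\pi_*(w^4)$ restricts to a nonzero multiple of $\int_Mf^2\omega^2$. Hence $\pi_*(w^4)\neq0$.

On the other hand, on a flat bundle over a manifold, $\omega$ extends to a closed form of rank $4$. The cube of this form is zero, so it represents $w$, and $\pi_*(w^4)=0$. Since the rational homology of $BG^\delta$ is generated by maps from manifolds, $\pi_*(w^4)$ vanishes on $BG^\delta$.

\smallskip
(iv) Proposition \ref{cells} gives the upper bound and the last assertion. For the lower bound, let $X$ be a weakly contractible $G$-CW complex of dimension $d$ with compact isotropy groups, and let $n\geq2$. If $d=0$, then $X$ is a single orbit $G/K$, and $A_n=H^*(BK)$ would be a domain. So $d\geq1$.

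Let $E\to BG$ be the fibration with fiber $K(\Q,3)^2$ classified by $(x,y)$. For a $G$-space $Z$ put
\[ h^*(Z)=H^*(E\times_{BG}Z_{hG}). \]
This is an equivariant cohomology theory. In the Serre spectral sequence over $Z_{hG}$, the first nonzero differential is the Koszul differential. So $h^*(Z)$ has a filtration by subquotients of the groups $\Tor_i^S(H^*(Z_{hG}),\C)$, where a class of internal degree $j$ contributes to total degree $j-i$. Since $A_n$ is free over $S$, we have $h^*(X)=A_n/(x,y)$. In particular $h^{2n}(X)\neq0$.

Now let $K\subset G$ be compact, with maximal torus $T$. Then $H^*(BK)$ is a direct summand of $H^*(BT)$ as an $S$-module. By Lemma \ref{finite}, $x$ and $y$ restrict to quadratic forms on the complexified Lie algebra of $T$ with no common zero other than the origin. We bound the total degree of $\Tor^S(H^*(BT),\C)$ according to the rank.
\begin{itemize}
\item In rank $2$, the two forms are a regular sequence and the top degree is $4$.
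\item In rank $1$, we may assume $x=t^2$ and $y=0$. The result is $\C[t]/(t^2)$ tensored with an exterior algebra on a class of degree $3$, so the top degree is $5$.
\item In rank $0$, it is an exterior algebra on two classes of degree $3$, so the top degree is $6$.
\end{itemize}
Hence $h^j(G/K)=0$ for $j>6$. By induction over the skeleta, $h^j(X)=0$ for $j>d+6$. Therefore $d\geq2n-6$.
\end{proof}

\end{document}
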